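\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bC{\mathbb C}
\newcommand\bD{\mathbb D}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Sing{Sing}
\DeclareMathOperator\St{St}

\title{Kappa classes and Mumford's conjecture in higher dimensions}
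\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For all $d\ge2$ and $k\ge1$ we find a moduli stack of simply connected
  canonically polarized $d$-folds, open in a KSBA stack, whose rational Chow
  and cohomology rings agree up to codimension $k$ with a polynomial ring.
  All generalized Miller-Morita-Mumford classes in this range are among its
  free generators, and after a smooth surjective base change they are the
  only generators. This extends the Miller-Morita theorem, and a form of
  Mumford's conjecture, to varieties of any dimension.
\end{abstract}

\maketitle

\section{Introduction}

Two theorems explain the importance of the kappa classes on $M_g$. Miller
\cite{miller} and Morita \cite{morita} proved that they are algebraically
independent in a range of degrees growing with $g$. Madsen and Weiss
\cite{mw} proved the conjecture of Mumford \cite{mumford} that in such a
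range they generate the rational cohomology.

For a family of $d$-folds, the corresponding classes are the fiber integrals
$\kappa_\lambda$ of monomials in the Chern classes of the relative tangent
bundle. Donaldson \cite{donaldson} proposed to study them on moduli of
surfaces of general type. Alexeev \cite{alexeev1} defined the classes
$\kappa_i=f_*(K+D)^{d+i}$ on KSBA spaces and computed them in examples. In
\cite{alexeev2} he established their general properties, including vanishing
criteria for monomials. This leaves the question whether the two theorems
above have analogues for moduli of higher-dimensional varieties.

In topology they do. Galatius and Randal-Williams \cite{grw} extended the
Madsen-Weiss theorem to diffeomorphism groups of high-dimensional manifolds.
Ebert \cite[Theorem~C]{ebert} showed that any nonzero polynomial in the
$\kappa_\lambda$ is nonzero for some holomorphic bundle over an open complex
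manifold, whose fibers are not required to be connected or of general type.
The known results on algebraic moduli spaces look quite different. By Tommasi
\cite{tommasi}, the stable rational cohomology of the moduli of smooth
hypersurfaces in $\bP^n$ is trivial. Aumonier \cite{aumonier1,aumonier2}
treated smooth hypersurfaces in an arbitrary smooth projective variety, and
Di~Lorenzo \cite{dilorenzo} studied Chow rings of moduli of smooth complete
intersections in $\bP^n$.

Below, we fix any $d\ge2$ and $k\ge1$ and consider the stack $\cM$ of all
smooth $d$-dimensional complete intersections of a suitable type in a product
of projective spaces. It is an open substack of a KSBA stack.
Theorem~\ref{thm:main} says that up to codimension $k$ its Chow and
cohomology rings are the same polynomial ring, and that all the classes
$\kappa_\lambda$ are among its free generators. So the Miller-Morita theorem
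holds in every dimension, on a single irreducible moduli space for each $k$.

Mumford's conjecture does not hold word for word on $\cM$: there are further
generators, which come from direct images of line bundles. In
Theorem~\ref{thm:exact} we remove them by a smooth surjective base change
$S\to\cM$. Up to codimension $k$, the Chow and cohomology rings of $S$ are
exactly $\bQ[\kappa_\lambda]$. The variety $S$ is not canonical, and we do
not know a natural moduli space with this property. We also do not claim that
$\cM$ is a whole component of the moduli of smooth varieties.

The proof treats $\cM$ as a quotient $[U/G]$. Equivariant pushforward, as in
Alexeev's computation for Campedelli surfaces, expresses both the kappa
classes and the relations imposed by smoothness as elements of $H^*(BG)$. The
main point is that, if the equations have many different multidegrees, all of
these elements are independent modulo decomposables. We then bound the Betti
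numbers of $U$ by Vassiliev's method \cite{vassiliev}, in the manner of
\cite{tommasi,aumonier1,dashowe}, and find that there is no room for other
classes or relations. This last step is close to the argument of Peters and
Steenbrink \cite{ps}. We work over $\bC$, and all Chow and cohomology groups
have rational coefficients.

\section{Definition of kappa classes}

\begin{definition}
  Let $f\colon\cX\to S$ be a smooth projective family of $d$-folds over a
  smooth variety or a smooth quotient stack. For $i\ge1$ and a partition
  $\lambda=(\lambda_1,\dotsc,\lambda_l)$ of $d+i$ with parts at most $d$, set
  \[
    \kappa_\lambda=f_*\big(c_{\lambda_1}(T_f)\dotsm c_{\lambda_l}(T_f)\big)
    \in A^i(S).
  \]
  Let $\cK_d$ be the graded polynomial ring on the symbols $\kappa_\lambda$.
\end{definition}

The partition $(1,\dotsc,1)$ gives $(-1)^{d+i}\kappa_i$, where
$\kappa_i=f_*K_f^{d+i}$ is the class of \cite{alexeev1}. For $d=1$ there are
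no other partitions.

A class of \emph{degree} $i$ is an element of $A^i$ or $H^{2i}$. A statement
holds \emph{up to degree $k$} if it holds for $A^i$ with $i\le k$ and for
$H^j$ with $j\le2k$, odd $j$ included.

We use the equivariant Chow groups of \cite{eg}. The Euler class of a vector
bundle $E$ is denoted by $e(E)$.

\begin{lemma}\label{lem:push}
  Let a linear algebraic group $G$ act on a smooth projective variety $Y$ and
  on a vector bundle $E$ over it, and let $\pi\colon Y\to{\rm pt}$. Let
  $U\subset H^0(Y,E)$ be an invariant open set of sections whose zero schemes
  have the expected dimension, and let $f\colon\cX\to[U/G]$ be the universal
  zero scheme. Then $A^*_G({\rm pt})\to A^*_G(U)$ is surjective, and for
  $\alpha\in A^*_G(Y)$ it sends $\pi_*(e(E)\alpha)$ to $f_*(\alpha|_\cX)$.
\end{lemma}
\begin{proof}
  The set $U$ is open in a representation, and the universal zero scheme in
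  $U\times Y$ has class $e(E)$.
\end{proof}

\begin{lemma}\label{lem:gysin}
  Let $Z'\to Z$ be an oriented fibration whose fiber has the rational
  cohomology of $S^{2j-1}$, with Euler class $x$. Suppose that $H^q(Z)=0$ for
  odd $q\le2k$, and that $x\colon H^{q-2j}(Z)\to H^q(Z)$ is injective for
  $q\le2k$. Then $H^*(Z')=H^*(Z)/(x)$ up to degree $k$.
\end{lemma}
\begin{proof}
  For $q\le2k$ the map $H^{q-2j+1}(Z)\to H^{q+1}(Z)$ in the Gysin sequence is
  injective: either its source is zero, or $q$ is odd and $q+1\le2k$.
\end{proof}

\section{Hypersurfaces}

We begin with an easy example. Let $\cH$ be the quotient stack of KSBA-stable
hypersurfaces of degree $m\ge d+3$ in $\bP(W)=\bP^{d+1}$. Here and below,
$\bP(W)$ is the space of lines. A double point whose Hessian has rank at least
$2$ is a deformation of $\{xy=0\}$, so it is slc. The hypersurfaces with any
other singularity have codimension greater than $\binom{d+1}2$. Thus, up to
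degree $\binom{d+1}2$ both $A^*(\cH)$ and $H^*(\cH)$ are the cohomology of
$B(\SL(W)\times\bC^*)$.

Twist $W$ by a $\bQ$-line bundle so that $K_f=(m-d-2)h$, with $h$ the
hyperplane class. Then the universal hypersurface has class $mh+c_1(W)$, and
the Segre classes $s_1,\dotsc,s_{d+2}$ of $W$ freely generate the above ring.
Lemma~\ref{lem:push} gives
\[
  \kappa_i=(m-d-2)^{d+i}(ms_i-s_1s_{i-1}).
\]
So in this range $H^*(\cH)=\bQ[\kappa_1,\dotsc,\kappa_{d+2}]$. However, by
\cite{ps} all of these classes vanish on the locus of smooth hypersurfaces.
Removing the discriminant imposes as many relations as there are generators.
To get around this, we need a group with many more factors.

\section{Moduli of complete intersections}
\label{sec:moduli}

Fix $d\ge2$ and $k\ge1$, and set $r=d+k$. Choose integers
\[
  s>\binom{2r}{r},\qquad a_1,\dotsc,a_s\ge k,\qquad c=\sum_\nu a_\nu,
\]
such that $n:=c+d$ equals $rN$ for an integer $N$. Note that $N>r$. Let
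$W_1,\dotsc,W_r$ be vector spaces of dimension $N+1$, and let $V_\nu$ have
dimension $a_\nu$. For multidegrees $m_1,\dotsc,m_s\in\bZ^r$, set
\[
  Y=\prod_{j=1}^r\bP(W_j),\qquad
  E=\bigoplus_{\nu=1}^sV_\nu\otimes\cO_Y(m_\nu),\qquad
  \Gamma=H^0(Y,E).
\]
Thus $\dim Y=n$ and $E$ has rank $c$. Write $\one=(1,\dotsc,1)\in\bZ^r$.

\begin{definition}
  Let $\bD\subset(\bC^r)^s$ be the linear space of tuples $m=(m_\nu)$ such
  that $\sum a_\nu m_\nu$ is a multiple of $\one$. An integral point
  $m\in\bD$ is \emph{admissible} if for some integer $M\ge4k+1$ all
  coordinates of all $m_\nu$ lie in $[M,2M)$. A statement holds for
  \emph{general} $m$ if it holds outside a proper Zariski closed subset
  of~$\bD$.
\end{definition}

Admissible points are Zariski dense in $\bD$, since they include all lattice
points far enough from the origin in an open cone around
$(\one,\dotsc,\one)$. For general $m$ the $m_\nu$ are distinct, and no
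nontrivial permutation of the $r$ coordinates preserves the set $\{m_\nu\}$.
Indeed, any two of the $m_\nu$ can be prescribed arbitrarily on $\bD$. From
now on $m$ is general and admissible.

Let $U\subset\Gamma$ be the open set of sections $\sigma$ transverse to the
zero section. By the Bertini and Lefschetz theorems, their zero loci
$X_\sigma$ are connected and simply connected smooth $d$-folds. One has
$K_{X_\sigma}=\cO(w\one)$ with $w\ge cM-N-1>0$.

The group $\widetilde G=\Aut(E)\rtimes\prod\SL(W_j)$ acts on $Y$ and $E$. Let
$G$ be its quotient by the finite subgroup acting trivially on the total
space of $E$, and set
\[
  \cM=[U/G].
\]

\begin{lemma}\label{lem:koszul}
  Let $X=X_\sigma$, $\sigma\in U$. Then $H^1(X,T_Y|_X)=0$. For any
  $\mu\in\bZ^r$ with all coordinates less than $2M$, the following sequence
  is exact:
  \[
    0\to H^0(Y,E^\vee(\mu))\xrightarrow{\ \sigma\ }H^0(Y,\cO(\mu))\to
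    H^0(X,\cO(\mu))\to0.
  \]
\end{lemma}
\begin{proof}
  We use the Koszul resolution of $\cO_X$. The group
  $H^q(\Lambda^jE^\vee(\mu))$ contributes in total degree $q-j$. For $j\ge2$
  all summands of $\Lambda^jE^\vee(\mu)$ are negative on every factor of $Y$.
  So the group is zero unless $q=n$, and then $q-j\ge d$. For $j\le1$ it is
  zero unless $N$ divides $q$, so $q=0$ or $q-j\ge d$. Since $d\ge2$, the
  only terms in total degree at most $1$ are the first two terms of the
  sequence. This proves exactness.

  For the first claim, we show that $H^{j+1}(T_Y\otimes\Lambda^jE^\vee)=0$
  for $0\le j\le c$. This is clear for $j=0$. If all coordinates of $\mu$ are
  at most $-2$, then by Bott's formula $T_Y(\mu)$ has cohomology only in
  degrees $n-1$ and $n$, and degree $n-1$ occurs only if some coordinate
  equals $-N-1$. Now $j+1\le n-1$, with equality only if $d=2$ and $j=c$. In
  that case $\mu=-(w+N+1)\one$, and $w>0$.
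\end{proof}

\begin{proposition}\label{prop:open}
  The stack $\cM$ is an open substack of the moduli stack of smooth
  canonically polarized $d$-folds, and hence of a KSBA stack \cite{kollar}.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:koszul}, both maps
  $\Gamma\to H^0(E|_X)\to H^1(T_X)$ are surjective. Since $U$ is smooth, its
  morphism to the moduli stack is smooth. Let $\cM'$ be the image, an open
  substack. We have to show that $G\times U\to U\times_{\cM'}U$ is an
  isomorphism. Both schemes are smooth, so it is enough to check that it is
  bijective. In other words, any isomorphism
  $g\colon X_\sigma\to X_{\sigma'}$ should come from a unique element of $G$
  taking $\sigma$ to $\sigma'$.

  The Picard groups are torsion free and $g$ preserves the canonical class,
  so it preserves $\cO(\one)$. Apply Lemma~\ref{lem:koszul} with $\mu=\one$
  and $\mu=2\cdot\one$. It shows that $X_\sigma$ is nondegenerate and
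  linearly normal in the Segre embedding of $Y$, and that it lies on the same
  quadrics as $Y$. These quadrics cut out $Y$. So $g$ extends uniquely to an
  automorphism of $Y$.

  The numbers $h^0(I_{X_\sigma}(\mu))=\sum a_\nu h^0(\cO_Y(\mu-m_\nu))$ for
  $\mu\in[0,2M)^r$ determine the set $\{m_\nu\}$, by induction on $\mu$.
  Hence this automorphism does not permute the factors of $Y$, and it lifts
  to $G$. We are reduced to the case $X_\sigma=X_{\sigma'}$, $g={\rm id}$.
  Lemma~\ref{lem:koszul} with $\mu=m_\nu$ gives a unique endomorphism $\phi$
  of $E$ with $\sigma'=\phi\sigma$. By symmetry and uniqueness, $\phi$ is
  invertible.
\end{proof}

\section{Chow ring and cohomology}
\label{sec:ring}

\subsection{The main theorem}

Define the integers $\iota_i$ by
\[
  \sum_{i\ge1}\iota_i\,q^{d+i}=\frac{1-\prod_{j=d+1}^r(1-q^j)}{(1-q)^r}.
\]

\begin{theorem}\label{thm:main}
  For general admissible $m$, the following hold up to degree $k$.
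  \begin{enumerate}
  \item The cycle map $A^*(\cM)\to H^*(\cM)$ is an isomorphism.
  \item Both rings agree with a polynomial ring with $s-1$ generators of
    degree $1$ and $r+s-\iota_i$ generators of degree $i$ for $2\le i\le k$.
  \item The classes $\kappa_\lambda$ of degree at most $k$ are part of a set
    of free generators.
  \item The ring is generated by the Chern classes of the vector bundles
    $f_*\cO(\mu)$, $\mu\in[0,2M)^r$.
  \end{enumerate}
\end{theorem}

The bundles in (4) live on the finite gerbe $[U/\widetilde G]$ over $\cM$,
which has the same rational Chow and cohomology rings.

\begin{corollary}
  In any dimension $d\ge2$, there is no universal relation among the classes
  $\kappa_\lambda$ for families of simply connected canonically polarized
  manifolds. For any $k$ there is a KSBA stack of $d$-folds such that
  $\bQ[\kappa_1,\kappa_2,\dotsc]$ embeds into its operational Chow ring up to
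  degree $k$.
\end{corollary}
\begin{proof}
  The operational classes $\kappa_i$ are defined in \cite{alexeev2}. Restrict
  to $\cM$.
\end{proof}

We set up the notation for the proof. The group
$L=\prod\SL(W_j)\times\prod\GL(V_\nu)$ is a Levi subgroup of $\widetilde G$.
So $A^*(\cM)=A^*_L(U)$ and $H^*(\cM)=H^*(U_L)$, where $U_L=EL\times_LU$. Let
\[
  A=A^*_L({\rm pt})=H^*(BL).
\]
This is the polynomial ring on $c_i(W_j)$, $2\le i\le N+1$, and $c_i(V_\nu)$,
$1\le i\le a_\nu$.

Let $h_j$ be the hyperplane classes on $Y$, $H=\sum h_j$, and
$\ell_\nu=m_\nu\cdot h$. The ring $H^*(Y)$ agrees with
$R=\bQ[h_1,\dotsc,h_r]$ up to degree $r$. Let $\gamma_j\in R_j$ be the Chern
classes of $T_Y-E$:
\[
  \gamma=\sum_j\gamma_j=\prod_j(1+h_j)^{N+1}\prod_\nu(1+\ell_\nu)^{-a_\nu}.
\]
Set $I=(\gamma_{d+1},\dotsc,\gamma_r)\subset R$.

By an \emph{expression} we mean a homogeneous polynomial $\Phi$ in the formal
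variables $h_1,\dotsc,h_r$ and $c_1,\dotsc,c_r$, with $\deg c_j=j$.
Substituting $\gamma_j$ for $c_j$ gives its \emph{value} $\Phi^0\in R$.
Substituting the equivariant classes $h_j$ and $c_j(T_Y-E)$ gives a class
$\Phi^L\in A^*_L(Y)$. If $\deg\Phi=d+i$, set
\[
  x_\Phi=\pi_*\big(e(E)\,\Phi^L\big)\in A,\qquad\deg x_\Phi=i.
\]
For $x\in A$ of degree $i\le k$, let $\partial_\nu x$ be the coefficient of
$c_i(V_\nu)$ in $x$. It vanishes if $x$ is decomposable, i.e.\ a sum of
products of classes of positive degree.

The theorem follows from the next two propositions.

\begin{proposition}\label{prop:algebra}
  For general $m$ the following hold.
  \begin{enumerate}
  \item The sequence $\gamma_1,\dotsc,\gamma_r$ is regular in $R$. In
    particular, $\dim I_{d+i}=\iota_i$.
  \item Let $1\le i\le k$, and let $\Phi_1,\dotsc,\Phi_l$ be expressions of
    degree $d+i$ with linearly independent values. Then the $s\times l$
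    matrix $(\partial_\nu x_{\Phi_j})$ has rank $l$.
  \end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:betti}
  Let $\Lambda$ be the exterior algebra with $\iota_i$ generators of
  cohomological degree $2i-1$ for each $1\le i\le k$. For general admissible
  $m$ one has $\dim H^j(U)\le\dim\Lambda^j$ for $j\le2k$, where $\Lambda^j$
  is the part of cohomological degree $j$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For each $1\le i\le k$, choose expressions of degree $d+i$ of two types:
  \begin{enumerate}
  \item[(a)] expressions $c_jh^\alpha$ with $j>d$ whose values form a basis
    of $I_{d+i}$;
  \item[(b)] all monomials in $c_1,\dotsc,c_d$.
  \end{enumerate}
  By Proposition~\ref{prop:algebra}(1), $R$ is a free module over the
  polynomial ring $\bQ[\gamma_1,\dotsc,\gamma_r]$. Hence
  $\bQ[\gamma_1,\dotsc,\gamma_d]\to R/I$ is injective, and the values of the
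  chosen expressions are linearly independent. By
  Proposition~\ref{prop:algebra}(2), the classes $x_\Phi$ are linearly
  independent modulo decomposables. So they extend to a set of free
  homogeneous generators of $A$. Write
  \[
    A=\bQ[x,z],
  \]
  where $x$ stands for the generators of type (a), and $z$ for all the others.

  On the universal family, $T_Y-E$ is the class of the rank $d$ bundle $T_f$.
  By Lemma~\ref{lem:push}, the generators of type (a) map to zero in
  $A^*(\cM)$, and those of type (b) map to the classes $\kappa_\lambda$. We
  get homomorphisms
  \[
    \bQ[z]\twoheadrightarrow A^*(\cM)\to H^*(U_L).
  \]
  For (1), (2) and (3) it remains to show that the composition is an
  isomorphism up to degree $k$.

  Let $K_x$, resp.\ $K_z$, be the product of the Eilenberg-MacLane spaces
  $K(\bQ,2i)$, one for each generator of degree $i$ in $x$, resp.\ $z$. The
  generators define a map $BL\to K=K_x\times K_z$. It is a rational
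  equivalence of simply connected spaces, so $L\to\Omega K$ is a rational
  homology equivalence too. Let $F$ be the homotopy fiber of $U_L\to K$. The
  homotopy fiber of $U_L\to BL$ is $U$. The natural map $U\to F$ is a map of
  fibrations over $U_L$ with the fibers $L$ and $\Omega K$. Therefore
  $H^*(U)=H^*(F)$.

  The map $U_L\to K_x$ is null-homotopic, since the classes $x$ vanish on
  $U_L$. A null-homotopy gives $F\simeq\Omega K_x\times F_z$, where $F_z$ is
  the homotopy fiber of $U_L\to K_z$. Since $H^*(\Omega K_x)=\Lambda$, we
  obtain
  \begin{equation}\label{eq:split}
    H^*(U)=\Lambda\otimes H^*(F_z).
  \end{equation}
  Proposition~\ref{prop:betti} now forces $F_z$ to be connected, with
  $H^j(F_z)=0$ for $0<j\le2k$. The Serre spectral sequence of $U_L\to K_z$
  gives $H^j(K_z)=H^j(U_L)$ for $j\le2k$, as required.

  For (4), Lemma~\ref{lem:koszul} gives the following equality in
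  $L$-equivariant $K$-theory:
  \[
    f_*\cO(\mu)=H^0(\cO_Y(\mu))-
    \sum_\nu V_\nu^\vee\otimes H^0(\cO_Y(\mu-m_\nu)).
  \]
  The unit vectors $\mu$ give $\ch(W_j)$. Then $\mu=m_\nu$ gives
  $\ch(V_\nu)$, by induction on $m_\nu$.
\end{proof}

\subsection{Kappa classes modulo decomposables}

\begin{proof}[Proof of Proposition~\ref{prop:algebra}]
  (1) Regularity means that the $\gamma_j$ have no common zero in
  $\bP^{r-1}$. This is a Zariski open condition on $\bD$, so it suffices to
  check it at $m_1=\dotsb=m_s=\one$. By Newton's identities we may replace
  the $\gamma_j$ by the power sums
  \[
    (N+1)(h_1^j+\dotsb+h_r^j)-cH^j,\qquad1\le j\le r.
  \]
  Since $c=rN-d>N+1$, at a common zero the first one gives $H=0$. Then the
  first $r$ power sums of the $h_j$ vanish, and so $h=0$.

  (2) Fix $\nu$. To compute $\partial_\nu x_\Phi$, apply the homomorphism
  $A\to\bQ[\epsilon]/(\epsilon^2)$, $\deg\epsilon=i$, which sends
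  $c_i(V_\nu)$ to $\epsilon$ and all other Chern classes to $0$. It turns
  $A^*_L(Y)$ into $H^*(Y)[\epsilon]$ and $\pi_*$ into $\int_Y$. Let
  $e=\prod\ell_\nu^{a_\nu}$ be the ordinary Euler class of $E$. From
  $c(V_\nu\otimes\cO(m_\nu))=\sum_jc_j(V_\nu)(1+\ell_\nu)^{a_\nu-j}$ we get
  \[
    e(E)\mapsto e+\epsilon\,e/\ell_\nu^{\,i},\qquad
    c(T_Y-E)\mapsto\gamma\cdot\big(1-\epsilon(1+\ell_\nu)^{-i}\big).
  \]
  Note that $e/\ell_\nu^{\,i}$ is a polynomial, because $a_\nu\ge k$. The
  class $\Phi^L$ maps to $\Phi^0+\epsilon\,\Phi^1(\ell_\nu)$. Here
  $\Phi^1(\ell)$ is a homogeneous element of $R[\ell]$ of degree $d$ which
  does not depend on $\nu$. Therefore
  \[
    \partial_\nu x_\Phi=\int_Y\frac{e\,\Phi^0}{\ell_\nu^{\,i}}+q_\Phi(m_\nu),
  \]
  where $q_\Phi(\mu)=\int_Ye\,\Phi^1(\mu\cdot h)$ lies in the space
  ${\rm Pol}_d$ of polynomials of degree at most $d$ on $\bC^r$. So it is
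  enough to prove that the linear map
  \[
    \rho_m\colon(R_{d+i}\otimes\bC)\oplus{\rm Pol}_d\to\bC^s,\qquad
    (P,q)\mapsto\Big(\int_Y\frac{e\,P}{\ell_\nu^{\,i}}+q(m_\nu)\Big)_\nu
  \]
  is injective. Its matrix is polynomial in $m$, so it suffices to find one
  point of $\bD$ where this holds.

  The polynomials of degree at most $r$ on $\bC^r$ form a space of dimension
  $\binom{2r}r\le s-1$. Choose $u_1,\dotsc,u_{s-1}\in\bC^r$ such that no
  nonzero such polynomial vanishes at all of them. Define $u_s$ by
  $\sum a_\nu u_\nu=0$. Consider the line
  \[
    m_\nu=\one+tu_\nu,\qquad\ell_\nu=H+t\,u_\nu\cdot h
  \]
  in $\bD$. Let $e_t$ be the Euler class along it, so that $e_0=H^c$.

  Suppose that $\rho_m$ is not injective anywhere on this line. Then its
  kernel contains an element $(P_t,q_t)$, polynomial in $t$, with
  $(P_0,q_0)\ne0$. Extend $\int_Y$ in any way to a linear functional on the
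  degree $n$ part of $\bC[h][H^{-1}]$, and define a power series in
  $u\in\bC^r$ by
  \[
    \Psi(t,u)=\sum_{b\ge0}\binom{-i}{b}\int_Ye_tP_t\,H^{-i-b}(u\cdot h)^b
    +q_t(\one+u).
  \]
  The sum is the expansion of $\int_Ye_tP_t\,(H+u\cdot h)^{-i}$. So our
  assumption says that $\Psi(t,tu_\nu)=0$ in $\bC[[t]]$ for all $\nu$. Write
  $\Psi=\sum\Psi_b$, with $\Psi_b$ homogeneous of degree $b$ in $u$. Then
  \[
    \sum_{b\le r}t^b\,\Psi_b(t,u)\equiv0\pmod{t^{r+1}}
  \]
  for $u=u_1,\dotsc,u_s$, and hence identically in $u$. It follows that
  $\Psi_b(0,u)=0$ for all $b\le r$.

  Let $\Theta$ be the Euler vector field in the coordinates $\mu=\one+u$. The
  operator $\Theta+i$ annihilates $(H+u\cdot h)^{-i}=(\mu\cdot h)^{-i}$. So
  $(\Theta+i)\Psi(0,u)=(\Theta+i)q_0$. The left side has no terms of degree
  less than $r$ in $u$, and the right side has degree at most $d<r$. Thus both
  are zero. Since $\Theta+i$ is injective on polynomials, $q_0=0$.

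  Now take $b=d+i\le r$. The equality $\Psi_b(0,u)=0$ reads
  \[
    \int_YH^{\,n-2(d+i)}\,P_0\,(u\cdot h)^{d+i}=0\qquad\text{for all }u.
  \]
  The powers $(u\cdot h)^{d+i}$ span $H^{2(d+i)}(Y,\bC)$. By Poincar\'e
  duality and Hard Lefschetz, $P_0=0$. This is a contradiction.
\end{proof}

\subsection{The discriminant}

Let $J$ be the bundle of $1$-jets of sections of $E$. It contains the bundle
$\Hom(T_Y,E)$ of jets with value zero. Let $\Sigma\subset\Hom(T_Y,E)$ be the
locus of nonsurjective maps, and let $\St$ be its complement. The codimension
of $\Sigma$ is $d+1$ in $\Hom(T_Y,E)$ and $n+1$ in $J$. For
$\sigma\in\Gamma$, let $\Sing\sigma$ be the set of points at which the jet of
$\sigma$ lies in $\Sigma$. Then $\sigma\in U$ if and only if
$\Sing\sigma=\emptyset$.

\begin{lemma}\label{lem:sigma}
  Let $m$ be general and $0\le t\le2k-1$. Then $H_c^{2\dim\Sigma-t}(\Sigma)$
  is zero if $t$ is odd, and has dimension $\iota_i$ if $t=2i-2$.
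\end{lemma}
\begin{proof}
  The dual of this group is the relative cohomology group
  $H^{2d+2+t}(\Hom(T_Y,E),\St)$, and $2d+2+t\le2r+1$. By the sequence of the
  pair, it suffices to show that $H^*(Y)\to H^*(\St)$ identifies $H^*(\St)$
  with $R/I$ up to degree $r$.

  Choose Hermitian metrics. Then $\St$ is homotopy equivalent to the bundle of
  isometric embeddings $E\to T_Y$, with fiber ${\rm U}(n)/{\rm U}(d)$. Choose
  a $C^\infty$ bundle $E'$ such that $E\oplus E'$ is trivial, and let $n'$ be
  the rank of $T'=T_Y\oplus E'$. The Chern classes of $T'$ are the $\gamma_j$.
  Let $\St_j\to Y$ be the bundle of orthonormal $(n'-j)$-frames in $T'$.
  Adding $E'$ gives a map $\St\to\St_d$, which on the fibers is the inclusion
  ${\rm U}(n)/{\rm U}(d)\to{\rm U}(n')/{\rm U}(d)$. Since $n>r$, it is an
  isomorphism on cohomology up to degree $r$.

  One has $\St_{n'}=Y$, and $\St_{j-1}\to\St_j$ is an $S^{2j-1}$-bundle with
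  Euler class $\gamma_j$. The steps with $j>r$ do not change the cohomology up
  to degree $r$. For the remaining steps apply Lemma~\ref{lem:gysin}, with $r$
  in place of $k$, to the regular sequence $\gamma_r,\dotsc,\gamma_{d+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:betti}]
  Set $v=\dim\Gamma$ and $p_0=2k+1$. For $0\le p\le p_0$, let
  \[
    Z_p=\{(\sigma,y_1,\dotsc,y_p):\ y_1,\dotsc,y_p\in\Sing\sigma
    \text{ are distinct}\}.
  \]
  Since $M\ge2p_0-1$, sections of $E$ can have arbitrary $1$-jets at any
  $p_0$ distinct points. Indeed, for each other point take the square of a
  section of $\cO(\one)$ vanishing there but not at $y_1$. Multiply these
  together and by an arbitrary section of the remaining line bundle, which is
  very ample. Thus $Z_p$ is an affine bundle over the open set
  $\Sigma^{(p)}\subset\Sigma^p$ of tuples lying over distinct points of $Y$,
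  and $\dim Z_p=v-p$.

  Let $C\subset\Gamma\setminus U$ be the closure of the image of $Z_{p_0}$.
  Set $\Gamma^\circ=\Gamma\setminus C$, and let $Z_p^\circ\subset Z_p$ be the
  preimage of $\Gamma^\circ$. Then
  \begin{equation}\label{eq:small}
    \dim(Z_p\setminus Z_p^\circ)\le v-p_0.
  \end{equation}
  Indeed, the part where $\Sing\sigma$ has at least $p_0$ points is the image
  of $Z_{p_0}$, and the rest has finite fibers over $C$.

  The morphism $Z_1^\circ\to\Gamma^\circ$ is finite. Let $\cF$ be the direct
  image of the constant sheaf, so that $\cF_\sigma=\bQ^{\Sing\sigma}$.
  Exterior multiplication by the section $1$ of $\cF$ gives a complex
  \[
    \bQ\to\cF\to{\textstyle\bigwedge^2}\cF\to{\textstyle\bigwedge^3}\cF
    \to\dotsb
  \]
  whose stalk at $\sigma$ is exact unless $\Sing\sigma=\emptyset$. So it is a
  resolution of the extension by zero of $\bQ_U$. The sheaf $\bigwedge^p\cF$
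  is the sign-isotypic part, for the symmetric group $S_p$, of the direct
  image with compact supports of $\bQ_{Z_p^\circ}$. This is seen on stalks,
  since tuples with a repeated point contribute nothing to the sign-isotypic
  part of $\cF^{\otimes p}$. By Poincar\'e duality on $U$ and the
  hypercohomology spectral sequence,
  \[
    \dim H^j(U)\le\sum_p\dim H_c^{2v-j-p}(Z_p^\circ)^{\rm sign}.
  \]

  Let $j\le2k$. Only $p\le j$ contribute, since $\dim Z_p=v-p$. Then
  $j+p<2p_0-1$, so by \eqref{eq:small} we may replace $Z_p^\circ$ by $Z_p$.
  The complement of $\Sigma^{(p)}$ in $\Sigma^p$ has codimension at least
  $n>k$. This gives $S_p$-equivariant isomorphisms
  \[
    H_c^{2v-j-p}(Z_p)\simeq H_c^{2p\dim\Sigma-(j-p)}(\Sigma^{(p)})\simeq
    H_c^{2p\dim\Sigma-(j-p)}(\Sigma^p).
  \]
  By the K\"unneth formula, the last group is the sum of the tensor products
  of $H_c^{2\dim\Sigma-t_l}(\Sigma)$, $1\le l\le p$, over all $t_l\ge0$ with
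  $\sum(t_l+1)=j$. Lemma~\ref{lem:sigma} applies to each factor. The nonzero
  factors have even cohomological degree, so the sign-isotypic part is an
  exterior power. A factor with $t_l=2i-2$ has dimension $\iota_i$ and
  contributes $2i-1$ to $j$. Summing over $p$ gives exactly $\dim\Lambda^j$.
\end{proof}

\begin{remark}
  The proof of Theorem~\ref{thm:main}(1)--(3) for the rings $A_L^*(U)$ and
  $H^*(U_L)$ also works for $d=1$, where Proposition~\ref{prop:open} is not
  available. It gives another proof of the original theorem of Miller and
  Morita.
\end{remark}

\section{A family with only kappa classes}

\begin{theorem}\label{thm:exact}
  Let $m$ be general and admissible, and assume that $a_\nu\ge k^2(k+1)$ for
  all $\nu$. Then there exist a smooth quasiprojective variety $S$ and a
  smooth surjective morphism $S\to\cM$ such that both homomorphisms
  \[
    \cK_d\to A^*(S)\to H^*(S)
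  \]
  are isomorphisms up to degree $k$.
\end{theorem}
\begin{proof}
  Let $Q_i$ be the complement of a smooth hyperplane section in a smooth
  projective quadric of dimension $2i$. The localization sequences give
  $A^*(Q_i)=H^*(Q_i)=\bQ\oplus\bQ\eta$ with $\deg\eta=i$. Since projective
  quadrics are cellular, the Chow ring of a product of the varieties $Q_i$ is
  generated by the classes $\eta$. The Chern character is rationally
  surjective, so $Q_i$ has a vector bundle $F_i$ with $\ch_i(F_i)\ne0$. As
  $Q_i$ is affine, by Serre's splitting theorem we may take it of rank at most
  $2i$.

  Choose an invariant open subset $O$ of a representation of $S_k$ on which
  the action is free, with complement of codimension greater than $k$. Set
  \[
    B_i=(Q_i^k\times O)/S_k.
  \]
  The direct sum of the $k$ pullbacks of $F_i$ descends to a bundle $F_i'$ on
  $B_i$ of rank at most $2ik$. The only component of positive degree in its
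  Chern character is $y=\ch_i(F_i')$. Up to degree $k$ one has
  $A^*(B_i)=H^*(B_i)=\bQ[y]$.

  Consider the expressions of types (a) and (b) of degree $d+i$ in the proof
  of Theorem~\ref{thm:main}. By Proposition~\ref{prop:algebra}(2), there is a
  set $\Delta_i\subset\{1,\dotsc,s\}$ such that the matrix
  $(\partial_\nu x_\Phi)_{\nu\in\Delta_i,\,\Phi}$ is square and invertible.
  Set
  \[
    B=\prod_{i=1}^k\prod_{\nu\in\Delta_i}B_i.
  \]
  Let $F'_{\nu,i}$ and $y_{\nu,i}$ be the pullbacks of $F'_i$ and $y$ from the
  factor $(\nu,i)$. Up to degree $k$, both $A^*(B)$ and $H^*(B)$ are the
  polynomial ring on the $y_{\nu,i}$.

  Define an $L$-torsor over $B$ as follows. The bundles $W_j$ are trivial.
  The bundle $V_\nu$ is the direct sum of the $F'_{\nu,i}$ with
  $\nu\in\Delta_i$ and of a trivial bundle. This is possible because
  $a_\nu\ge k^2(k+1)$. The induced map $A\to A^*(B)$ sends $\ch_i(V_\nu)$ to
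  $y_{\nu,i}$ if $\nu\in\Delta_i$, and to $0$ otherwise. Modulo
  decomposables, $\ch_i$ is a nonzero multiple of $c_i$. Hence, by the choice
  of $\Delta_i$, the images of the classes $x_\Phi$ of types (a) and (b)
  freely generate $A^*(B)=H^*(B)$ up to degree $k$.

  Let $S\to B$ be the associated bundle with fiber $U$. It is an open subset
  of a vector bundle over $B$, and $S\to[U/L]\to\cM$ is smooth and
  surjective. The ring $A^*(S)$ is a quotient of $A^*(B)$ in which the classes
  of type (a) vanish. So $\cK_d\to A^*(S)$ is surjective up to degree $k$.

  It remains to compute $H^*(S)$. The null-homotopy of $U_L\to K_x$ gives a
  map over $BL$ from $U_L$ to the homotopy fiber of $BL\to K_x$. On the fibers
  it is the map $U\to\Omega K_x$ which induces the inclusion of $\Lambda$ in
  \eqref{eq:split}. This inclusion is an isomorphism on $H^j$ for $j\le2k$.
  Pulling back to $B$, we get a map from $S$ to the homotopy fiber $B'$ of
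  $B\to K_x$. By the relative Serre spectral sequence, it is an isomorphism on
  cohomology up to degree $k$. The space $B'$ is a tower of principal
  $K(\bQ,2i-1)$-fibrations over $B$ whose Euler classes are the generators of
  type (a). By Lemma~\ref{lem:gysin}, up to degree $k$ its cohomology is the
  polynomial ring on the generators of type (b). These are the classes
  $\kappa_\lambda$.
\end{proof}

\begin{remark}
  By the Thom isomorphism, $\cK_d$ is the rational cohomology of a component
  of the Madsen-Tillmann space $\Omega^\infty MTU(d)$, and the
  Pontryagin-Thom map of a family pulls back its generators to the classes
  $\kappa_\lambda$, cf.\ \cite[Sec.~1]{ebert}. So Theorem~\ref{thm:exact} says
  that the map from $S$ to this component is an isomorphism on $H^j$ for
  $j\le2k$. For $d=1$, with $M_g$ in place of $S$ and $g\gg k$, this is the
  rational form of the Madsen-Weiss theorem.
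\end{remark}

\begin{thebibliography}{GRW14}

\bibitem[Ale23]{alexeev1}
V.~Alexeev, \emph{Kappa classes on KSBA spaces}, arXiv:2309.14842.

\bibitem[Ale26]{alexeev2}
V.~Alexeev, \emph{Tautological classes on KSBA spaces}, arXiv:2607.19251.

\bibitem[Aum21]{aumonier1}
A.~Aumonier, \emph{An h-principle for complements of discriminants},
arXiv:2112.00326.

\bibitem[Aum23]{aumonier2}
A.~Aumonier, \emph{Scanning the moduli of smooth hypersurfaces},
arXiv:2311.07560.

\bibitem[DH24]{dashowe}
R.~Das and S.~Howe, \emph{Cohomological and motivic inclusion-exclusion},
Compos. Math. \textbf{160} (2024).

\bibitem[DL22]{dilorenzo}
A.~Di~Lorenzo, \emph{Intersection theory on moduli of smooth complete
intersections}, arXiv:2201.06024.

\bibitem[Don20]{donaldson}
S.~Donaldson, \emph{Fredholm topology and enumerative geometry: reflections on
some words of Michael Atiyah}, Proceedings of the G\"okova Geometry-Topology
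Conferences 2018/2019.

\bibitem[Ebe09]{ebert}
J.~Ebert, \emph{Algebraic independence of generalized Morita-Miller-Mumford
classes}, arXiv:0910.1030.

\bibitem[EG98]{eg}
D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math.
\textbf{131} (1998), 595--634.

\bibitem[GRW14]{grw}
S.~Galatius and O.~Randal-Williams, \emph{Stable moduli spaces of
high-dimensional manifolds}, Acta Math. \textbf{212} (2014), 257--377.

\bibitem[Kol23]{kollar}
J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in
Mathematics, vol.~231, Cambridge University Press, 2023.

\bibitem[Mil86]{miller}
E.~Y. Miller, \emph{The homology of the mapping class group}, J. Differential
Geom. \textbf{24} (1986), 1--14.

\bibitem[Mor87]{morita}
S.~Morita, \emph{Characteristic classes of surface bundles}, Invent. Math.
\textbf{90} (1987), 551--577.

\bibitem[Mum83]{mumford}
D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of
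curves}, Arithmetic and geometry, Vol.~II, Progr. Math., vol.~36,
Birkh\"auser, 1983, pp.~271--328.

\bibitem[MW07]{mw}
I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces:
Mumford's conjecture}, Ann. of Math. (2) \textbf{165} (2007), 843--941.

\bibitem[PS03]{ps}
C.~A.~M. Peters and J.~H.~M. Steenbrink, \emph{Degeneration of the Leray
spectral sequence for certain geometric quotients}, Mosc. Math. J. \textbf{3}
(2003), 1085--1095.

\bibitem[Tom14]{tommasi}
O.~Tommasi, \emph{Stable cohomology of spaces of non-singular hypersurfaces},
Adv. Math. \textbf{265} (2014), 428--440.

\bibitem[Vas99]{vassiliev}
V.~A. Vassiliev, \emph{How to calculate homology groups of spaces of
nonsingular algebraic projective hypersurfaces}, Proc. Steklov Inst. Math.
\textbf{225} (1999), 121--140.

\end{thebibliography}

\end{document}
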